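\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\gOne}{\gamma_d^{(1)}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{\big\|#1\big\|_{\mathcal{L}^1}}
\newcommand{\pn}[1]{\|#1\|_{\Psi}}

\title{A Short Proof of the Mean-Field Limit for the\\ Bose--Hubbard Dynamics in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farhat, P\'erice and Petrat proved two trace norm estimates which show that, in large dimension $d$, the one-lattice-site density matrix of the Bose--Hubbard model follows a mean-field equation. We give a short and self-contained proof of both. The main observation is that the fraction of sites outside the mean-field state and the number of particles on those sites satisfy a closed pair of differential inequalities, in which the interaction does not appear. This makes the energy method of the original proof unnecessary. It also yields more: the rate $d^{-1/2}$ holds for interactions of either sign, uniformly in the coupling constant, and requires two moments of the initial mean-field state instead of four.
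\end{abstract}

\section{Introduction}

The Bose--Hubbard model is the standard lattice model for the transition between a superfluid and a Mott insulator. Much of the accepted picture of this transition comes from a mean-field theory which averages the hopping and keeps the on-site interaction exactly \cite{FWGF,RK}. This theory should become exact when each site has many neighbours. For the dynamics on the complete graph, see \cite{Snoek}. For the nearest-neighbour model in large dimension, where permutation symmetry is lost, the mean-field dynamics was derived by Farhat, P\'erice and Petrat \cite{FPP}, who later also treated the ground state energy \cite{FPP2}.

The proof in \cite{FPP} adapts Pickl's counting method \cite{Pickl,KP} and estimates the fraction of \emph{excited} sites, that is, of sites which are not in the mean-field state. Since the hopping is unbounded, the growth of this fraction depends on the number of particles on the excited sites. That number is controlled in \cite{FPP} in two ways, which give the two main theorems there.
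\begin{enumerate}
\item The first theorem uses a cutoff in the occupation number and the propagation of all its moments under both dynamics. It needs exponentially decaying initial data, and the rate is slightly worse than $d^{-1/2}$.
\item The second theorem uses the energy of the excitations, in the spirit of \cite{LNS}. It gives the rate $d^{-1/2}$ for repulsive interaction. Its proof requires a coercivity estimate for this energy and a term-by-term analysis of the time derivative of the excitation Hamiltonian.
\end{enumerate}

We show that the number of particles on the excited sites can simply be differentiated. The interaction commutes with the occupation numbers and drops out, and the hopping produces no higher moments. The resulting estimate, Theorem~\ref{thm:main}, contains the second theorem of \cite{FPP}. It also improves the asymptotic behaviour of the first one in $d$ and in $t$. To recover the first theorem together with its explicit constants, we add a short argument in which a single monotone quantity replaces the hierarchy of moments. No result of \cite{FPP} is used in the proofs.

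\section{The Model and Main Results}

\subsection{Model}

Let $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$ with $L\ge2$ and $d\ge1$. Each site carries the space $\ell^2$ with orthonormal basis $(|n\rangle)_{n\ge0}$, the annihilation operator $a|n\rangle=\sqrt n\,|n-1\rangle$, and the number operator $\cN=a^*a$. We write $A_x$ for a one-site operator $A$ acting on the factor $x$ of $\mathcal F=(\ell^2)^{\otimes\Lambda}$. For $J,\mu,U\in\mathbb{R}$, the Hamiltonian is
\begin{equation*}
H_d=-J\sum_{x,y\in\Lambda}\tau_{xy}\,a_x^*a_y+\sum_{x\in\Lambda}V(\cN_x),
\qquad V(n)=(J-\mu)n+\frac U2n(n-1),
\end{equation*}
where $\tau_{xy}=\frac1{2d}\sum_{j=1}^d(\delta_{y,x+e_j}+\delta_{y,x-e_j})$. Thus each site has $2d$ neighbours, counted with multiplicity if $L=2$. We only use that
\begin{equation}\label{eq:tau}
\tau_{xy}=\tau_{yx},\qquad \tau_{xx}=0,\qquad 0\le\tau_{xy}\le\frac1d,\qquad \sum_y\tau_{xy}=1.
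\end{equation}
The operator $H_d$ is self-adjoint as a direct sum of Hermitian matrices, one for each value of the total particle number. Given a density matrix $\gamma_d(0)$ on $\mathcal F$, we set
\begin{equation*}
\gamma_d(t)=e^{-itH_d}\gamma_d(0)e^{itH_d},\qquad
\gOne(t)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\Tr_{\Lambda\setminus\{x\}}\gamma_d(t).
\end{equation*}

The mean-field equation for $\varphi(t)\in\ell^2$ is
\begin{equation}\label{eq:mf}
i\partial_t\varphi=h\varphi,\qquad
h=-J\big(\alpha a^*+\overline\alpha a-|\alpha|^2\big)+V(\cN),\qquad
\alpha=\langle\varphi,a\varphi\rangle .
\end{equation}
By a solution we mean a continuous map $\varphi:\mathbb{R}_+\to\ell^2$, with $\|a\varphi\|$ locally bounded, whose coefficients $\varphi_n$ satisfy \eqref{eq:mf} in integrated form. Then $\alpha$ is continuous, so each $\varphi_n$ is $C^1$. This class contains the solutions considered in \cite{FPP}; for existence see Remark~\ref{rem:existence}. We always assume $\|\varphi(0)\|=1$, and we write
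\begin{equation*}
p=|\varphi\rangle\langle\varphi|,\qquad q=1-p,\qquad
\rho=\|a\varphi(0)\|^2,\qquad m(t)=\|(\cN+1)\varphi(t)\|.
\end{equation*}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $J,\mu,U\in\mathbb{R}$, let $\gamma_d(0)$ be a density matrix, and let $\varphi$ solve \eqref{eq:mf} with $m_0:=m(0)<\infty$. Then for all $t\ge0$,
\begin{equation}\label{eq:main}
\tn{\gOne(t)-p(t)}\le 2\,e^{12m_0|J|t(1+|J|t)}
\Big(\Tr\big(\gOne(0)\,q(0)(\cN+1)q(0)\big)+\frac1d\Big)^{1/2}.
\end{equation}
\end{theorem}

Suppose that $\Tr(p(0)\cN^4)\le C$. Then $m_0\le1+C^{1/4}$. Since $\cN\le\cN^2$ and $t,t^2\le1+t^7$, we obtain
\begin{equation*}
\tn{\gOne(t)-p(t)}\le Ke^{K(1+t^7)}
\Big(\Tr\big(\gOne(0)\big(q(0)\cN^2q(0)+q(0)\big)\big)+\frac1d\Big)^{1/2}
\end{equation*}
with $K=2+12(1+C^{1/4})|J|(1+|J|)$. This is the second main theorem of \cite{FPP}. There one needs $U>0$, and the constant, which likewise depends on $C$, diverges as $U\to0$.

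The next statement is the first main theorem of \cite{FPP}, with the same constants. We write $|J|$ where \cite{FPP} has $J$, as is needed for negative hopping amplitudes.

\begin{theorem}\label{thm:exp}
Let $J,\mu,U\in\mathbb{R}$, let $\gamma_d(0)$ be a density matrix, and let $\varphi$ solve \eqref{eq:mf}. Suppose that for some $c,\kappa>0$ and all $n\ge0$,
\begin{equation}\label{eq:decay}
|\varphi_n(0)|^2\le ce^{-n/\kappa},\qquad \langle n|\gOne(0)|n\rangle\le ce^{-n/\kappa}.
\end{equation}
Then for all $t\ge0$,
\begin{equation}\label{eq:exp}
\tn{\gOne(t)-p(t)}\le\sqrt2\,
\Big(\tn{\gOne(0)-p(0)}+\frac{C_2e^{C_1t}+\sqrt\rho}{d\,\Gamma}\Big)^{1/2}e^{|J|C_3\Gamma t},
\end{equation}
where $\Gamma=C_4+2\big(\sqrt{2(\kappa+e)}\,e^{C_1t/2}+1\big)\sqrt{\ln(d+1)}$ and
\begin{align*}
C_1&=2e|J|\max(\rho,1), & C_2&=4\big(c(1+\kappa)+e^{-1}\big)\big(2+4(\kappa+e)\big),\\
C_3&=\sqrt{\rho+1}, & C_4&=4\sqrt\rho+2.
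\end{align*}
\end{theorem}

\begin{remark}
Under \eqref{eq:decay}, Theorem~\ref{thm:main} already gives
\begin{equation*}
\tn{\gOne(t)-p(t)}\le 2\,e^{12m_0|J|t(1+|J|t)}
\Big(2(\kappa+e)\ln(d+1)\,\tn{\gOne(0)-p(0)}+\frac{C_2}d\Big)^{1/2}.
\end{equation*}
This follows from inequality \eqref{eq:cutoff} below at $t=0$, which involves only the initial data. The factor $e^{C(t)\sqrt{\ln(d+1)}}$ and the double exponential growth in time have disappeared. The propagation estimate of Section~\ref{sec:exp} is needed only to obtain the precise form \eqref{eq:exp}.
\end{remark}

Both proofs are based on the quantities $u,v\ge0$ defined by
\begin{equation*}
u^2=\Tr\big(\gOne q\big),\qquad v^2=\Tr\big(\gOne q\cN q\big).
\end{equation*}
They are the fraction of excited sites and the density of particles on these sites. By \eqref{eq:tau},
\begin{equation}\label{eq:split}
H_d=\sum_xh_x-J\sum_xb_x^*B_x,\qquad b=a-\alpha,\qquad B_x=\sum_y\tau_{xy}b_y .
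\end{equation}
The operator $B_x$ is the deviation of the field seen by the site $x$ from the mean field. We bound it once in terms of $u$, $v$ and $d^{-1/2}$. One commutator identity then bounds the derivatives of both $u^2$ and $v^2$.

The functional $u^2$ and the splitting \eqref{eq:split} are taken from \cite{FPP}, as is the idea of the cutoff in Section~\ref{sec:exp}. Our bound on $\partial_tu^2$ is a variant of the one in \cite[Section~4.4]{FPP}, obtained without expanding the two-site hopping term in $p$ and $q$. Field fluctuations are combined with the counting method in \cite{LP}, and the absence of the interaction from the equation of motion of $\cN_x$ is familiar from particle propagation bounds \cite{SHOE}. The new step is the bound on $\partial_tv^2$.

Section~\ref{sec:prelim} contains the two differential inequalities. Theorems~\ref{thm:main} and~\ref{thm:exp} are deduced from them in Sections~\ref{sec:main} and~\ref{sec:exp}.

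\section{Preliminaries}\label{sec:prelim}

From now on we assume $m_0<\infty$, which holds in both theorems, and we set $r=\sqrt{\rho+1}$.

\subsection{Conservation Laws}

\begin{lemma}\label{lem:mf}
For all $t\ge0$ we have $\|\varphi\|=1$, $|\alpha|\le\|a\varphi\|=\sqrt\rho$, $\|a^*\varphi\|=r$, and
\begin{equation}\label{eq:m}
r^2\le m(t)\le m_0(1+2|J|t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mf}, $\partial_t|\varphi_n|^2=j_{n-1}-j_n$, where $j_{-1}=0$ and $j_n=2J\sqrt{n+1}\,\im(\overline\alpha\,\overline{\varphi_n}\,\varphi_{n+1})$. The sum $\sum_n|j_n|$ is locally bounded in time. Hence, for bounded $f$,
\begin{equation}\label{eq:cont}
\sum_nf(n)\big(|\varphi_n(t)|^2-|\varphi_n(0)|^2\big)=\int_0^t\sum_n\big(f(n+1)-f(n)\big)j_n\,ds.
\end{equation}
The choice $f=1$ gives $\|\varphi\|=1$. Next take $f(n)=\min(n,k)$ and let $k\to\infty$. Since $\sum_nj_n=2J\im|\alpha|^2=0$, we get $\|a\varphi\|^2=\rho$. It follows that $|\alpha|\le\sqrt\rho$ and $r^2=\|a^*\varphi\|^2=\langle\varphi,(\cN+1)\varphi\rangle\le m$.

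Finally take $f=g^2$ with $g(n)=\min(n+1,k)$. Then $0\le f(n+1)-f(n)\le g(n)+g(n+1)$, so \eqref{eq:cont} and Cauchy--Schwarz give, for almost every $t$,
\begin{equation*}
\partial_t\|g(\cN)\varphi\|^2\le2|J||\alpha|\big(\|a\varphi\|+\|a^*\varphi\|\big)\|g(\cN)\varphi\|\le4|J|r^2\|g(\cN)\varphi\|.
\end{equation*}
Thus $\|g(\cN)\varphi(t)\|\le m_0+2|J|r^2t$. Let $k\to\infty$ and use $r^2\le m_0$.
\end{proof}

\begin{remark}\label{rem:existence}
The same computation shows that solutions exist. Project \eqref{eq:mf} and $\varphi(0)$ onto $\{\cN\le k\}$. The resulting ordinary differential equation still satisfies \eqref{eq:cont}, so its solution is global and stays in the compact set $\{\psi:\|\psi\|\le1,\ \|a\psi\|^2\le\rho\}$. On this set $\psi\mapsto\langle\psi,a\psi\rangle$ is continuous. Each coefficient is Lipschitz in time uniformly in $k$, so by Arzel\`a--Ascoli a subsequence converges to a solution of \eqref{eq:mf}.
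\end{remark}

\subsection{Reduced Density Matrices}\label{sec:rdm}

We use the standard inequalities (compare \cite{FvdG})
\begin{equation}\label{eq:trace}
2u^2\le\tn{\gOne-p}\le2u.
\end{equation}
The first holds because $2u^2=\Tr\big((\gOne-p)(q-p)\big)$ and $\|q-p\|=1$. For the second, note that $|\psi\rangle\langle\psi|-p$ has trace norm $2\|q\psi\|$ for every unit vector $\psi$, and apply the triangle and Jensen inequalities to the spectral decomposition of $\gOne$.

It suffices to prove both theorems for states with bounded total particle number. Indeed, the projection $P_k$ onto $\{\sum_x\cN_x\le k\}$ has finite rank and commutes with $H_d$ and with every $\cN_x$. At each time, $P_k\gamma_dP_k\to\gamma_d$ in trace norm as $k\to\infty$, and
\begin{equation}\label{eq:monotone}
\Tr\big(P_k\gamma_dP_kf(\cN_x)\big)\nearrow\Tr\big(\gamma_df(\cN_x)\big)\qquad\text{for all }f\ge0.
\end{equation}
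Moreover, by Lemma~\ref{lem:mf},
\begin{equation}\label{eq:qNq}
q\cN q=\cN-p\cN-\cN p+\rho\,p
\end{equation}
differs from $\cN$ by a bounded operator. So \eqref{eq:main} passes from the states $P_k\gamma_dP_k/\Tr(P_k\gamma_d)$ to their limit $\gamma_d$. The same is true of \eqref{eq:exp}, since these states satisfy \eqref{eq:decay} with the constants $c/\Tr(P_k\gamma_d)\to c$.

We therefore assume $\gamma_d=P_k\gamma_dP_k$ for some $k$. Let $\Psi=\gamma_d^{1/2}$, regarded as a unit vector in the space of Hilbert--Schmidt operators, and write $\langle X\rangle=\langle\Psi,X\Psi\rangle=\Tr(\gamma_dX)$. For a family $X=(X_x)_{x\in\Lambda}$ of operators on $\mathcal F$, define the seminorm
\begin{equation*}
\pn{X}=\Big(\frac1{|\Lambda|}\sum_x\|X_x\Psi\|^2\Big)^{1/2}.
\end{equation*}
We identify a one-site operator $A$ with the family $(A_x)$, so that $u=\pn{q}$ and $v=\pn{aq}$. By convexity and \eqref{eq:tau}, the average $(\tau A)_x=\sum_y\tau_{xy}A_y$ over the neighbours satisfies
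\begin{equation}\label{eq:average}
\pn{\tau A}\le\pn{A}.
\end{equation}

\subsection{Gronwall Estimate}

We measure the fluctuations of the field by $F=\pn{B^*}$.

\begin{lemma}\label{lem:field}
We have $\pn{B}\le F\le v+2\sqrt\rho\,u+r/\sqrt d$.
\end{lemma}

\begin{proof}
Write $B=\tau(bq)+S$ with $S=\tau(bp)$. By \eqref{eq:average}, $\pn{\tau(bq)}\le v+\sqrt\rho\,u$. The vector $b\varphi=qa\varphi$ is orthogonal to $\varphi$ and has norm at most $\sqrt\rho$. Hence $(bp)^*=(bp)^*q$, and \eqref{eq:average} gives $\pn{S^*}\le\sqrt\rho\,u$. Operators on different sites commute and $\sum_y\tau_{xy}^2\le1/d$, so
\begin{equation*}
[S_x^*,S_x]=\sum_y\tau_{xy}^2\,[(bp)^*,bp]_y\le\frac\rho d,
\qquad 0\le[B_x,B_x^*]=\sum_y\tau_{xy}^2\le\frac1d.
\end{equation*}
The first relation gives $\pn{S}^2\le\rho u^2+\rho/d$, and thus $\pn B\le v+2\sqrt\rho\,u+\sqrt{\rho/d}$. The second gives
\begin{equation*}
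\pn B^2\le F^2\le\pn B^2+\frac1d\le\Big(v+2\sqrt\rho\,u+\frac r{\sqrt d}\Big)^2.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:gronwall}
For all $t\ge0$,
\begin{align}
\partial_tu^2&\le4|J|\,r\,uF,\label{eq:du}\\
\partial_tv^2&\le2|J|\,r\,uv+8|J|\,m\,vF.\label{eq:dv}
\end{align}
\end{proposition}

\begin{proof}
\textbf{The common identity.} Let $A$ be $q$ or $aq$, so that $w=A^*A$ is $q$ or $q\cN q$. Define $Dw=\partial_tw+i[h,w]$ entrywise in the basis $(|n\rangle)$. This makes sense because $h$ is tridiagonal and the entries of $w$ are $C^1$, see \eqref{eq:qNq}. Only finitely many entries contribute to $\langle w_x\rangle$, so we may differentiate it. By \eqref{eq:split} and \eqref{eq:tau},
\begin{equation*}
[H_d,w_x]=[h,w]_x-J\big([a^*,w]_xB_x+B_x^*[a,w]_x\big),
\end{equation*}
and therefore
\begin{equation*}
\partial_t\langle w_x\rangle=\langle(Dw)_x\rangle+2J\im\big\langle[a^*,w]_xB_x\big\rangle.
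\end{equation*}
Since $m<\infty$, the operator $A$ maps finite sequences into the domain of $a$ and $a^*$. Thus $[a^*,w]=A^*[a^*,A]-[a,A]^*A$ as a form on finite sequences. As $B_x$ does not act on the site $x$,
\begin{equation*}
\big\langle[a^*,w]_xB_x\big\rangle=\big\langle A_x\Psi,[a^*,A]_xB_x\Psi\big\rangle-\big\langle[a,A]_xB_x^*\Psi,A_x\Psi\big\rangle.
\end{equation*}
Averaging over $x$ and using Cauchy--Schwarz and $\pn B\le F$, we obtain
\begin{equation}\label{eq:common}
\partial_t\pn A^2\le\Tr\big(\gOne Dw\big)+2|J|\big(\|[a,A]\|+\|[a^*,A]\|\big)\pn A\,F.
\end{equation}

\noindent\textbf{The case $A=q$.} Equation \eqref{eq:mf} gives $Dp=Dq=0$. The commutator $[a,q]=paq-qap$ is off-diagonal with respect to $p$ and $q$, so its norm is at most $\max(\|a^*\varphi\|,\|a\varphi\|)=r$. The same holds for $[a^*,q]=-[a,q]^*$. Now \eqref{eq:common} gives \eqref{eq:du}.

\medskip
\noindent\textbf{The case $A=aq$.} Since $V(\cN)$ commutes with $\cN$, we have $D\cN=iJ(\alpha a^*-\overline\alpha a)$. In particular $p(D\cN)p=0$. Applying the Leibniz rule to \eqref{eq:qNq} and using $Dp=0$, we find
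\begin{equation*}
Dw=D\cN-p(D\cN)-(D\cN)p=q(D\cN)q.
\end{equation*}
Hence $\Tr(\gOne Dw)\le2|J||\alpha|\,|\Tr(\gOne qaq)|\le2|J|r\,uv$. The two commutators are
\begin{align*}
[a,aq]&=|a\varphi\rangle\langle a^*\varphi|-|a^2\varphi\rangle\langle\varphi|,\\
[a^*,aq]&=-q+|a\varphi\rangle\langle a\varphi|-|(\cN+1)\varphi\rangle\langle\varphi|.
\end{align*}
By Lemma~\ref{lem:mf}, each has norm at most $r^2+m\le2m$. Now \eqref{eq:common} gives \eqref{eq:dv}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G=v^2+r^2(u^2+1/d)$. By Cauchy--Schwarz and Lemma~\ref{lem:field},
\begin{equation*}
2ruv\le G,\qquad 2v+ru\le\sqrt{5G},\qquad F\le\sqrt{6G}.
\end{equation*}
Since $1\le r^2\le m$, Proposition~\ref{prop:gronwall} yields
\begin{equation*}
\partial_tG\le2|J|r\,uv+4|J|m\,(2v+ru)F\le\big(1+4\sqrt{30}\big)|J|\,m\,G\le24|J|\,m\,G.
\end{equation*}
By Gronwall's lemma and \eqref{eq:m},
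\begin{equation*}
u(t)^2\le\frac{G(t)}{r^2}\le e^{24m_0|J|t(1+|J|t)}\Big(v(0)^2+u(0)^2+\frac1d\Big).
\end{equation*}
Together with \eqref{eq:trace}, this proves \eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

\subsection{An Exponential Moment}

Let $\lambda(t)=e^{-C_1t}/(2(\kappa+e))$.

\begin{lemma}\label{lem:exp}
Under \eqref{eq:decay}, both $\Tr\big(\gOne(t)e^{\lambda(t)\cN}\big)$ and $\Tr\big(p(t)e^{\lambda(t)\cN}\big)$ are at most $c(1+2\kappa)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
At $t=0$ both are at most $c\sum_ne^{-n/(2\kappa)}\le c(1+2\kappa)$. Let $Z(t,\lambda)=\Tr(\gOne(t)e^{\lambda\cN})$ for $0\le\lambda\le1$. Using $[a^*,e^{\lambda\cN}]=(1-e^\lambda)a^*e^{\lambda\cN}$, then Cauchy--Schwarz and $a^*e^{\lambda\cN}a\le\cN e^{\lambda\cN}$, we get
\begin{equation*}
\partial_tZ=\frac{2J(1-e^\lambda)}{|\Lambda|}\sum_{x,y}\tau_{xy}\im\big\langle a_x^*e^{\lambda\cN_x}a_y\big\rangle
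\le\frac{e|J|\lambda}{|\Lambda|}\sum_{x,y}\tau_{xy}\big\langle(\cN_x+\cN_y)e^{\lambda\cN_x}\big\rangle.
\end{equation*}
Since $\tau$ is symmetric and $(\cN_x-\cN_y)(e^{\lambda\cN_x}-e^{\lambda\cN_y})\ge0$, replacing $\cN_y$ by $\cN_x$ can only increase the last sum. Thus $\partial_tZ\le2e|J|\lambda\,\partial_\lambda Z\le C_1\lambda\,\partial_\lambda Z$, and so
\begin{equation*}
Z(t,\lambda(t))\le Z(0,\lambda(0)).
\end{equation*}
This proves the first claim. By \eqref{eq:monotone}, the last inequality holds for all initial states, in particular for $p(0)^{\otimes\Lambda}$. For these product states, Theorem~\ref{thm:main} shows that $\gOne(t)\to p(t)$ as $d\to\infty$. Fatou's lemma gives the second claim.
\end{proof}

\subsection{Conclusion of the Proof}

Fix $t\ge0$ and set $\lambda=\lambda(t)$, $M=\lambda^{-1}\ln(d+1)$ and $E=C_2e^{C_1t}/d$. By definition of the constants,
\begin{equation*}
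\Gamma\ge2\sqrt M+4\sqrt\rho+2,\qquad C_2\ge16c(1+\kappa)(\kappa+e).
\end{equation*}
At any time $s\in[0,t]$ we have $\lambda\le\lambda(s)$. Lemma~\ref{lem:exp} and $q=1-p$ therefore give $\pn{e^{\lambda\cN/2}q}^2\le4c(1+2\kappa)$. The inequality $\xi\le e^{\xi-1}$ implies $\cN\le M+(e\lambda)^{-1}e^{\lambda(\cN-M)}$, so
\begin{equation}\label{eq:cutoff}
v^2\le Mu^2+\frac{4c(1+2\kappa)}{e\lambda(d+1)}\le Mu^2+\frac Ee\qquad\text{on }[0,t].
\end{equation}
Moreover, $r^2\le c\sum_n(n+1)e^{-n/\kappa}\le c(1+\kappa)^2$ by \eqref{eq:decay}, so $r^2/d\le E/16$. As $e^{-1/2}+\frac14<1$, Lemma~\ref{lem:field} yields $F\le(\sqrt M+2\sqrt\rho)u+\sqrt E$. We insert this into \eqref{eq:du} and use $4u\sqrt E\le4u^2+E$ and $r=C_3$ to get
\begin{equation*}
\partial_su^2\le|J|C_3\big(2\Gamma u^2+E\big)\qquad\text{on }[0,t].
\end{equation*}
Here $\Gamma$ and $E$ do not depend on $s$. Hence
\begin{equation*}
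2u(t)^2\le\Big(2u(0)^2+\frac E\Gamma\Big)e^{2|J|C_3\Gamma t},
\end{equation*}
and the two inequalities in \eqref{eq:trace} give \eqref{eq:exp}.\qed

\end{document}
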